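\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[pdfpagelabels]{hyperref}
\usepackage[letterpaper,margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Degenerate free boundaries without Reifenberg theorems]{Strata of degenerate one-phase free boundaries without Reifenberg theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of McCurdy's Minkowski estimates and rectifiability theorem for the quantitative strata of local minimizers of $\int|\nabla u|^2+\dist(x,\Gamma)^{2\gamma}\chi_{\{u>0\}}\,dx$, where $\Gamma$ is a $C^{1,\alpha}$ submanifold. The proof uses no Reifenberg theorem and no inductive covering. We show that an unknown point of the $j$-th stratum can be estimated from Gaussian observations as accurately as a point of a $j$-plane, up to a bounded total error. A comparison of likelihoods then gives the Minkowski estimate. The same comparison, applied after a linear stretching, gives rectifiability.
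\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s:intro}

The variational theory of the one-phase Bernoulli problem begins with the work of Alt and Caffarelli \cite{AC81} on the functional
\begin{align}\label{e:functional}
J_Q(u,\Omega):=\int_\Omega|\nabla u|^2+Q^2\chi_{\{u>0\}}\,dx .
\end{align}
When $Q$ is H\"older continuous and bounded away from zero, they showed that the free boundary $\partial\{u>0\}$ of a local minimizer is a $C^{1,\beta}$ hypersurface outside a closed $\cH^{n-1}$-null set. Weiss \cite{Wei99} bounded the dimension of this set by means of a monotonicity formula. Edelen and Engelstein \cite{EE19} proved that it is rectifiable and satisfies Minkowski estimates.

Weights which vanish arise in the theory of water waves \cite{VW11,AL12}. With this motivation, McCurdy \cite{McC20} considered $Q=\dist(\cdot,\Gamma)^\gamma$ for a $C^{1,\alpha}$ submanifold $\Gamma$. The main theorem of that paper gives Minkowski estimates and rectifiability for the quantitative strata, in the sense of Cheeger and Naber \cite{CN13}, of $\Gamma\cap\partial\{u>0\}$.

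The proofs in \cite{EE19,McC20} follow the method of Naber and Valtorta \cite{NV17}, which has three parts.
\begin{itemize}
\item[i.] The distance from the stratum to a plane is bounded by the drop in the monotone density.
\item[ii.] The Discrete and Rectifiable Reifenberg Theorems turn this bound into packing estimates and rectifiability, provided that the drop is small.
\item[iii.] A dichotomy, two kinds of trees of balls, and an induction on the density reduce the general case to that of small drop.
\end{itemize}
Most of the work lies in (ii) and (iii), which \cite{McC20} imports from \cite{NV17} and \cite{EE19}. Both parts have other treatments: see \cite{AT15,ENV16,Mis16} for (ii), and \cite{NV18,CJN21} for (iii). The same scheme is still followed in the recent lecture notes of De Donato and Valtorta \cite{DV26}, and in the work of Du, Yang and Yang \cite{DYY26} on systems with a degenerate weight. Here we keep a version of (i), and replace (ii) and (iii) by a direct argument.

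\subsection{Main results}

Informally, $\cS^j_{\epsilon,\rho}$ consists of the points of $\Gamma\cap\partial\{u>0\}$ at which $u$ stays $\epsilon$ away, at all scales above $\rho$, from every homogeneous function with $j+1$ directions of invariance. Precise definitions are in Section \ref{s:prelim}. We prove \cite[Theorem 1.3]{McC20} in the following form.

\begin{theorem}\label{t:main}
Let $n\ge2$, $0\le k\le n-1$ and $\gamma>0$. Suppose that $\Gamma\subset\R^n$ is a $k$-dimensional $(1,M)$-$C^{1,\alpha}$ submanifold through the origin, that $Q=\dist(\cdot,\Gamma)^\gamma$, and that $u$ is an $\epsilon_0$-local minimizer of $J_Q(\cdot,B_2(0))$. Then for $0\le j\le n-1$, $\epsilon>0$ and $0<\rho\le r\le1$,
\begin{align}\label{e:main}
\operatorname{Vol}\big(B_r(\cS^j_{\epsilon,\rho}\cap B_1(0))\big)\le C(n,\epsilon,\gamma,\alpha,M,\epsilon_0)\,r^{n-j}.
\end{align}
The sets $\cS^j_\epsilon=\bigcap_{\rho>0}\cS^j_{\epsilon,\rho}$ and $\cS^j=\bigcup_{\epsilon>0}\cS^j_\epsilon$ are countably $j$-rectifiable.
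\end{theorem}

In \cite{McC20} the constant also depends on the Dirichlet energy and the supremum of the boundary data. An upper bound on $r$ is implicit there, since the $r$-neighborhood of a non-empty set has volume at least $\omega_nr^n$. Any other fixed upper bound would only change the constant.

The geometric part of the proof concerns sets which we call $(j,K,\rho)$-flat (Definition \ref{d:flat}). Such a set has approximating $j$-planes at all scales above $\rho$. The distances from a given point to all of these planes are controlled by a single measure of mass at most $K$. We do not assume that $K$ is small.

\begin{theorem}\label{t:flat}
Let $S\subset B_1(0)$ be $(j,K,\rho)$-flat with exponent $p$.
\begin{enumerate}
\item If $\rho<r\le1$, then $S$ is covered by at most $e^{C(n,p)(1+K)}r^{-j}$ balls of radius $r$.
\item If $\rho=0$, then $S$ is countably $j$-rectifiable.
\end{enumerate}
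\end{theorem}

\subsubsection{Cusps}
In \cite{McC20}, points of $\Gamma\cap\partial\{u>0\}$ at which $\{u>0\}$ has zero weighted density are called cusps and are treated separately. McCurdy and Naples \cite{MN22} showed that there are none when $\Gamma$ is an affine plane. Our non-degeneracy estimate holds at every point of $\Gamma\cap\partial\{u>0\}$, so we do not need this distinction. In fact it excludes cusps for curved $\Gamma$ as well (Remark \ref{r:cusps}).

\subsection{Strategy and Organization}

Suppose that we must locate a point $x\in S$ from observations $x+Z_1,x+Z_2,\dots$, where the $Z_i$ are independent standard Gaussian vectors. If $S$ is a $j$-plane, then $i$ observations give mean squared error $j/i$, and the first $m$ errors add up to about $j\log m$. For a flat set we project each new observation onto the approximating plane suggested by the earlier ones, and average. The total error is then at most $j\log m+C(1+K)$. This uses only the Pythagorean theorem, and no two planes are ever compared. A set which can be searched this efficiently contains at most $Cm^{j/2}$ points at mutual distance $m^{-1/2}$, which is the Minkowski estimate.

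More precisely, we obtain a lower density bound for every probability measure on $S$. On a small piece of $S$, the bound still holds, with the same constant, after the directions normal to an approximating plane are stretched by a large factor. A steep chord would produce a ball of low density in the stretched set. Hence the points of high density lie on a Lipschitz graph.

The connection between cumulative prediction error, dimension and metric entropy comes from information theory; see Rissanen \cite{Ris84}, Haussler and Opper \cite{HO97}, and Yang and Barron \cite{YB99}. The telescoping sum in Lemma \ref{l:estimator} is of a kind familiar from online prediction \cite{CBL06}. To our knowledge these ideas have not been applied to quantitative stratification before. The final step, which covers a thin slab by balls, is in the spirit of the classical rectifiability criteria in \cite[Chapters 15 and 16]{Mat95}.

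Section \ref{s:prelim} contains the definitions. Sections \ref{s:growth} and \ref{s:weiss} prove what we need about $u$. Section \ref{s:density} proves the density bound, and Section \ref{s:proof} deduces both theorems. We use no result of \cite{McC20}, \cite{EE19} or \cite{NV17}. Apart from basic properties of Sobolev and subharmonic functions, we quote only the two textbook facts in Section \ref{ss:facts}.

\section{Preliminaries}\label{s:prelim}

Throughout, $B_r=B_r(0)$, and $B_r(E)$ is the open $r$-neighborhood of a set $E$. A set is \emph{countably $j$-rectifiable} if $\cH^j$-almost all of it is covered by countably many Lipschitz images of subsets of $\R^j$. The first three definitions below are those of \cite{McC20}.

\subsection{\texorpdfstring{$C^{1,\alpha}$}{C1,alpha} geometry}

\begin{definition}
Let $0<\alpha\le1$. A $k$-dimensional submanifold $\Gamma\subset\R^n$ is $(1,M)$-$C^{1,\alpha}$ if, for each $x\in\Gamma$, it agrees in $B_1(x)$ with the graph over $x+T_x\Gamma$ of a function whose derivative has $\alpha$-H\"older seminorm at most $M$.
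\end{definition}

Such a set is closed, and the height of the graph at distance $t$ from $x$ is at most $Mt^{1+\alpha}$. Since a point of $\Gamma$ nearest to $y$ lies within $2|y-x|$ of $x$, it follows that
\begin{align}\label{e:tangent}
\big|\dist(y,\Gamma)-\dist(y,x+T_x\Gamma)\big|\le4M|y-x|^{1+\alpha}
\quad\text{if } x\in\Gamma,\ |y-x|<\tfrac1{2+M}.
\end{align}

\subsection{Local minimizers}

\begin{definition}
Let $u\in u_0+W^{1,2}_0(B_2)$, where $0\le u_0\in W^{1,2}(B_2)$. We call $u$ an \emph{$\epsilon_0$-local minimizer} if $J_Q(u,B_2)\le J_Q(v,B_2)$ whenever $v-u\in W_0^{1,2}(B_2)$ and
\begin{align}\label{e:close}
\norm{\nabla(u-v)}_{L^2}^2+\norm{\chi_{\{u>0\}}-\chi_{\{v>0\}}}_{L^1}<\epsilon_0 .
\end{align}
\end{definition}

We check in Lemma \ref{l:upper} that $u$ is non-negative, subharmonic and continuous. Write $F=\Gamma\cap\partial\{u>0\}\cap B_2$.

\subsection{Quantitative Stratification}

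\begin{definition}\label{d:strata}
A function $\phi\in C^0(\R^n)$ is \emph{$j$-symmetric} if it is homogeneous and invariant under translations along a $j$-dimensional subspace. Put
\begin{align*}
T_{x,r}u=\frac{u(x+r\,\cdot)}{\norm{u(x+r\,\cdot)}_{L^2(\partial B_1)}} .
\end{align*}
For $\epsilon>0$ and $\rho\ge0$, the stratum $\cS^j_{\epsilon,\rho}$ is the set of $x\in F$ such that
\begin{align*}
\norm{T_{x,r}u-T_{0,1}\phi}_{L^2(B_1)}\ge\epsilon
\end{align*}
for all $\rho<r<\dist(x,\partial B_2)$ and all $(j+1)$-symmetric $\phi\not\equiv0$.
\end{definition}

For $x\in F$ the denominator is positive by the maximum principle. The strata are relatively closed in $B_2$, and $\cS^j_\epsilon=\cS^j_{\epsilon,0}$. Requiring strict inequality, or including the endpoint radii, would only make them smaller.

\subsection{Flat sets}

\begin{definition}\label{d:flat}
Fix an exponent $p\ge2$ and an integer $0\le j\le n-1$. A Borel set $S\subset\R^n$ is \emph{$(j,K,\rho)$-flat} if there are
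\begin{itemize}
\item measures $\sigma_x$ on $(0,\infty)$ of mass at most $K$, for $x\in S$, such that $x\mapsto\sigma_x((0,s])$ is Borel for each $s$, and
\item affine $j$-planes $L(z,r)$, for $z\in S$ and $\rho<r\le1$,
\end{itemize}
such that for all of these $x$, $z$ and $r$,
\begin{align}\label{e:flat}
\dist(x,L(z,r))^2\le r^2\int_{(0,\,r+|x-z|]}\Big(\frac tr\Big)^p\,d\sigma_x(t).
\end{align}
\end{definition}

Note that \eqref{e:flat} is also required when $x$ is far from $B_r(z)$, although it then weakens polynomially. This information takes the place of the dichotomy in \cite{NV17,EE19}.

\begin{remark}\label{r:stretch}
Let $\Psi$ be a linear map with $|v|\le|\Psi v|\le R|v|$ for all $v$. If $S$ is $(j,K,\rho)$-flat, then $\Psi S$ is $(j,R^2K,\rho)$-flat, with planes $\Psi L(z,r)$ and measures $R^2\sigma_x$. Indeed, $\dist(\Psi x,\Psi L)\le R\dist(x,L)$ and $|x-z|\le|\Psi x-\Psi z|$.
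\end{remark}

\subsection{Two classical facts}\label{ss:facts}

The first is the maximal inequality of Ville and Doob. A non-negative martingale $(X_m)_{m\ge0}$ with $X_0=1$ satisfies
\begin{align}\label{e:doob}
\mathbb P\big(\sup\nolimits_mX_m>\lambda\big)\le1/\lambda\qquad\text{for all }\lambda>0 .
\end{align}
The second is the upper density theorem \cite[Theorem 6.2]{Mat95}. If $E\subset\R^n$ and $\cH^j(E)<\infty$, then
\begin{align}\label{e:upper density}
2^{-j}\le\limsup_{r\to0}\frac{\cH^j(E\cap B_r(x))}{\omega_jr^j}\le1\qquad\text{for $\cH^j$-a.e. }x\in E .
\end{align}

\section{Growth Estimates}\label{s:growth}

In this section and the next, $u$ and $\Gamma$ are as in Theorem \ref{t:main}. We set
\begin{align*}
\kappa=1+\gamma,\qquad p=n+2\kappa,\qquad u_{x,r}(y)=r^{-\kappa}u(x+ry).
\end{align*}
Fix $\eta\in(0,1]$ and let $F_\eta=F\cap\overline{B_{2-\eta}}$. The scale $r_0<\frac1{10}\min\{\eta,\frac1{2+M}\}$ will be decreased finitely many times. It depends only on $n,\gamma,\alpha,M,\epsilon_0,\eta$, and so do the constants $C$.

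Both lemmata adapt known arguments. The first uses the Laplacian estimate found in \cite[Chapter 3]{Vel23}. The second is an iteration of the kind used by David and Toro \cite{DT15} for positive weights.

\begin{lemma}[Upper bounds]\label{l:upper}
The function $u$ is non-negative, subharmonic and continuous. If $r_0$ is small, then for $x\in F_\eta$ and $0<r\le r_0$ the following hold.
\begin{enumerate}
\item $\norm{u_{x,r}}_{C^{0,1/2}(\overline{B_1})}+\norm{u_{x,r}}_{W^{1,2}(B_1)}\le C(n,\gamma)$.
\item $J_Q(u,B_{r_0}(x))\le J_Q(v,B_{r_0}(x))$ for every $v\in u+W^{1,2}_0(B_{r_0}(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparison with $u+t\max\{-u,0\}$ for small $t>0$ gives $u\ge0$. Comparison with $u-t\varphi$, for smooth $\varphi\ge0$ with small support, gives $\Delta u\ge0$. We take the representative of $u$ which is everywhere the limit of its averages.

Let $B_{2s}(y)\Subset B_2$ and $Q_*=\sup_{B_{2s}(y)}Q\in(0,2^\gamma]$. Choose $0\le\varphi\in C_c^\infty(B_{2s}(y))$ with $\varphi=1$ on $B_s(y)$ and $|\nabla\varphi|\le2/s$. If $s$ is small in terms of $n,\gamma,\epsilon_0$, then $v=u+Q_*s\varphi$ satisfies \eqref{e:close}, so
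\begin{align*}
0\le-2Q_*s\int\varphi\,d(\Delta u)+C(n)Q_*^2s^n .
\end{align*}
Thus $\Delta u(B_s(y))\le C(n)Q_*s^{n-1}$. The mean of $u$ over $\partial B_s(y)$ has derivative $\Delta u(B_s(y))/(n\omega_ns^{n-1})$ in $s$. Integrating, we obtain
\begin{align}\label{e:mean}
0\le\frac1{|B_s|}\int_{B_s(y)}u\;-\;u(y)\le C(n)\,s\sup_{B_{2s}(y)}Q .
\end{align}
So $u$ is a locally uniform limit of its averages, and is continuous.

Let $x\in F_\eta$. Then $u(x)=0$ and $Q(y)\le|y-x|^\gamma$. By \eqref{e:mean} on $B_{3r}(x)$ and the sub-mean value inequality, $u_{x,r}\le C(n,\gamma)$ in $B_2$. Caccioppoli's inequality gives the $W^{1,2}$ bound. For $t\le1$, the average of $u_{x,r}$ over $B_t(y)$ is a $C(n,\gamma)/t$-Lipschitz function of $y\in\overline{B_1}$. By \eqref{e:mean} it differs from $u_{x,r}(y)$ by at most $C(n,\gamma)t$. Optimizing in $t$ gives the H\"older bound.

By (1), $J_Q(u,B_{r_0}(x))\le C(n,\gamma)r_0^{n}$. If $v$ had smaller energy in $B_{r_0}(x)$, the left side of \eqref{e:close} would therefore be at most $C(n,\gamma)r_0^n$. For small $r_0$ this contradicts local minimality, which proves (2).
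\end{proof}

\begin{lemma}[Non-degeneracy]\label{l:lower}
If $r_0$ is small, then $\sup_{B_1}u_{x,r}\ge c(n,\gamma)>0$ for all $x\in F_\eta$ and $0<r\le r_0$.
\end{lemma}

\begin{proof}
For any ball $B_s(y)\subset B_{r_0}(x)$, put $h=h(y,s)=s^{-\kappa}\sup_{B_s(y)}u$. Let $\varphi\in C_c^\infty(B_{3s/4}(y))$ be a standard cutoff equal to $1$ on $B_{s/2}(y)$. Comparison with $(1-\varphi)u$ and Caccioppoli's inequality give
\begin{align*}
\int_{B_{s/2}(y)}Q^2\chi_{\{u>0\}}\le\int_{B_{3s/4}(y)}|\nabla((1-\varphi)u)|^2\le C(n)h^2s^{n+2\gamma}.
\end{align*}
Let $0<t<1/2$. If $B_{s/2}(y)\cap B_{ts}(\Gamma)$ is non-empty, then $\Gamma$ meets $B_s(y)$. By \eqref{e:tangent} at a point of $\Gamma\cap B_s(y)$, the set $B_{s/2}(y)\cap B_{ts}(\Gamma)$ has volume at most $C(n)(t+Mr_0^\alpha)s^n$. On the rest of $B_{s/2}(y)$ we have $Q\ge(ts)^\gamma$. Hence
\begin{align*}
|\{u>0\}\cap B_{s/2}(y)|\le C(n)\big(t+Mr_0^\alpha+t^{-2\gamma}h^2\big)s^n .
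\end{align*}
The sub-mean value inequality on balls of radius $s/4$ now yields
\begin{align*}
h(y,s/4)\le C(n,\gamma)\big(t+Mr_0^\alpha+t^{-2\gamma}h(y,s)^2\big)\,h(y,s).
\end{align*}
Choose $t$ and $r_0$, and then $h_0=h_0(n,\gamma)>0$, so small that $h(y,s)\le h_0$ implies $h(y,s/4)\le h_0$. By iteration, $h(y,s)\le h_0$ implies $u(y)=0$.

If $\sup_{B_r(x)}u\le h_0(r/2)^\kappa$, then $h(y,r/2)\le h_0$ for every $y\in B_{r/2}(x)$. So $u$ vanishes near $x$, which is impossible for $x\in\partial\{u>0\}$.
\end{proof}

\begin{remark}\label{r:cusps}
By Lemmata \ref{l:upper} and \ref{l:lower}, $\{u>0\}\cap B_r(x)$ contains a ball of radius $c(n,\gamma)r$. Together with \eqref{e:tangent}, this gives $\liminf_{r\to0}r^{-n-2\gamma}\int_{B_r(x)}Q^2\chi_{\{u>0\}}>0$ at every $x\in F$. Thus the cusp set $\Sigma$ of \cite{McC20} is empty.
\end{remark}

\section{Weiss Density and Approximating Planes}\label{s:weiss}

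This section produces the measures and the planes of Definition \ref{d:flat}. Both come from the function
\begin{align*}
D_xu(y):=(y-x)\cdot\nabla u(y)-\kappa u(y),
\end{align*}
which vanishes when $u$ is $\kappa$-homogeneous about $x$. The first lemma is Weiss's comparison with the homogeneous extension \cite{Wei99}, carried out with the weight frozen.

\begin{lemma}[Weiss estimate]\label{l:weiss}
There is a constant $C_1$ such that for every $x\in F_\eta$,
\begin{align*}
\int_{B_{r_0}(x)}\frac{|D_xu(y)|^2}{|y-x|^p}\,dy\le C_1 .
\end{align*}
\end{lemma}

\begin{proof}
Translate $x$ to the origin. Let $Q_0=\dist(\cdot,T_0\Gamma)^\gamma$ and $\beta=\alpha\min\{1,2\gamma\}$. By \eqref{e:tangent}, $|Q^2-Q_0^2|\le Cr^{2\gamma+\beta}$ in $B_r$ for $r\le r_0$. Define
\begin{align*}
I(r)=J_{Q_0}(u,B_r),\qquad W(r)=\frac{I(r)}{r^{n+2\gamma}}-\frac{\kappa}{r^{n+1+2\gamma}}\int_{\partial B_r}u^2 .
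\end{align*}
The function $W$ is locally absolutely continuous on $(0,r_0]$, and $|W|\le C$ by Lemma \ref{l:upper}(1). For almost every $r$, the $\kappa$-homogeneous extension $v$ of $u|_{\partial B_r}$ lies in $W^{1,2}(B_r)$. Since $Q_0$ is $\gamma$-homogeneous, Lemma \ref{l:upper}(2) and polar coordinates give
\begin{align*}
I(r)-Cr^{n+2\gamma+\beta}\le J_{Q_0}(v,B_r)
=\frac r{n+2\gamma}\Big(I'(r)+\int_{\partial B_r}\frac{\kappa^2u^2}{r^2}-(\partial_ru)^2\Big).
\end{align*}
Consequently
\begin{align*}
W'(r)+Cr^{\beta-1}&\ge\frac1{r^{n+2\gamma}}\int_{\partial B_r}(\partial_ru)^2-\frac{\kappa^2u^2}{r^2}-\frac{2\kappa u}r\Big(\partial_ru-\frac{\kappa u}r\Big)\\
&=\frac1{r^p}\int_{\partial B_r}|D_0u|^2 .
\end{align*}
Integrating over $(0,r_0)$ proves the lemma.
\end{proof}

The next lemma is a pointwise variant of the $L^2$-approximation estimate of \cite{NV17}; compare \cite[Theorem 5.1]{EE19} and \cite[Lemma 7.4]{McC20}. What matters for us is that one plane serves for all $x\in\R^n$, and that no smallness of the density drop is assumed.

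\begin{lemma}[Approximating planes]\label{l:planes}
For each $\epsilon>0$ there are $\tau\in(0,1)$ and $C_2$, depending only on $\epsilon,n,\gamma,C_1$, with the following property. If $z\in\cS^j_{\epsilon,\rho}\cap F_\eta$ and $\rho/\tau<r\le r_0$, then there is an affine $j$-plane $L$ such that
\begin{align}\label{e:planes}
\dist(x,L)^2\le C_2\,r^{2-p}\int_{B_r(z)}|D_xu|^2\,dy\qquad\text{for all }x\in\R^n .
\end{align}
\end{lemma}

\begin{proof}
We claim that there is $\delta=\delta(n,\gamma,\epsilon)\in(0,1)$ for which the following holds. Suppose that $v$ satisfies the bounds of Lemma \ref{l:upper}(1) and Lemma \ref{l:lower}, and that
\begin{itemize}
\item[(a)] $\int_{B_1\setminus B_\delta}|D_0v|^2\le\delta$, and
\item[(b)] $\int_{B_1}|e\cdot\nabla v|^2\le\delta$ for all unit vectors $e$ in some $(j+1)$-dimensional subspace.
\end{itemize}
Then $\norm{T_{0,1}v-T_{0,1}\phi}_{L^2(B_1)}<\epsilon$ for some $(j+1)$-symmetric $\phi\not\equiv0$.

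If not, take counterexamples $v_i$ with $\delta_i\to0$. Along a subsequence the subspaces converge, and $v_i\to\phi$ uniformly on $\overline{B_1}$ and weakly in $W^{1,2}(B_1)$. The limit is non-zero, $D_0\phi=0$, and $e\cdot\nabla\phi=0$ for $e$ in the limit subspace. So $\phi$ extends to a $\kappa$-homogeneous, $(j+1)$-symmetric function, and $T_{0,1}v_i\to T_{0,1}\phi$ uniformly. This contradiction proves the claim.

Let $N=\lceil C_1/\delta\rceil$ and $\tau=\delta^N$. For $s=r,\delta r,\dots,\delta^Nr$ we have
\begin{align*}
\int_{B_1\setminus B_\delta}|D_0u_{z,s}|^2\le\int_{B_s(z)\setminus B_{\delta s}(z)}\frac{|D_zu|^2}{|y-z|^p}\,dy ,
\end{align*}
and these annuli are disjoint. By Lemma \ref{l:weiss}, $v=u_{z,s}$ satisfies (a) for one of these $s$. Since $s\ge\tau r>\rho$ and $z\in\cS^j_{\epsilon,\rho}$, it cannot satisfy (b). As $B_s(z)\subset B_r(z)$ and $n+2\gamma=p-2$, the matrix
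\begin{align*}
\mathsf A=\int_{B_r(z)}\nabla u\otimes\nabla u\,dy
\end{align*}
has at most $j$ eigenvalues less than or equal to $\delta(\tau r)^{p-2}$. Let $V$ be spanned by eigenvectors for its $j$ smallest eigenvalues.

The function $x\mapsto\int_{B_r(z)}|D_xu|^2$ is a non-negative quadratic polynomial with quadratic part $\mathsf Ax\cdot x$. It attains its minimum at some $x_*$, and therefore
\begin{align*}
\int_{B_r(z)}|D_xu|^2\ge\mathsf A(x-x_*)\cdot(x-x_*)\ge\delta(\tau r)^{p-2}\dist(x,x_*+V)^2 .
\end{align*}
Take $L=x_*+V$.
\end{proof}

\section{Density lower bounds}\label{s:density}

The free boundary plays no role in this section. We fix a non-empty $(j,K,\rho)$-flat set $S\subset B_3$, and constants $C$ depend only on $n$ and $p$.

For $x\in\R^n$, let $\mathbb P_x$ be the law of the sequence $Y_i=x+Z_i$, $i\ge1$, where the $Z_i$ are independent standard Gaussian vectors in $\R^n$. Let $\E_x$ be the corresponding expectation. We write
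\begin{align*}
\overline Y_i=\frac{Y_1+\dots+Y_i}i,\qquad G_i=\sqrt i\,(\overline Y_i-x).
\end{align*}
Under $\mathbb P_x$, each $G_i$ is a standard Gaussian vector.

\begin{lemma}[Locating a point]\label{l:estimator}
There are Borel functions $\xi_i=\xi_i(Y_1,\dots,Y_i)\in\R^n$, $i\ge0$, such that for every $x\in S$ and every integer $m\ge1$ with $(m-1)\rho^2<1$,
\begin{align}\label{e:risk}
\sum_{i=0}^{m-1}\E_x|\xi_i-x|^2\le j\log m+C(1+K).
\end{align}
\end{lemma}

\begin{proof}
For each $i\ge1$ with $i\rho^2<1$, fix a finite ordered subset of $S$ which comes within $i^{-1/2}$ of every point of $S$. Let $z_i$ be the first of its points nearest to $\overline Y_i$, and let $L_i=L(z_i,i^{-1/2})$. For the remaining $i$, let $L_i$ be any fixed $j$-plane. Denote by $\pi_i$ the nearest point projection onto $L_i$, by $P_i$ its linear part, and put $P_i^\perp=\mathrm{Id}-P_i$. Define $\xi_0=0$ and
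\begin{align*}
a_i=\frac1{i+1}\sum_{l=1}^{i-1}\pi_l(Y_{l+1}),\qquad\xi_i=\pi_i(a_i)\qquad(i\ge1).
\end{align*}
Then $L_i$, $a_i$ and $\xi_i$ are Borel functions of $Y_1,\dots,Y_i$ alone, and each $L_i$ takes finitely many values.

Fix $x\in S$ and put $b_i=\pi_i(x)-x$ and $U_i=(i+1)(a_i-x)$. Then $P_ib_i=0$, $U_1=-2x$, and
\begin{align*}
U_{i+1}=U_i+b_i+P_iZ_{i+1},\qquad|\xi_i-x|^2=\frac{|P_iU_i|^2}{(i+1)^2}+|b_i|^2 .
\end{align*}
The vector $Z_{i+1}$ is independent of $(U_i,b_i,P_i)$, and $P_i$ has rank $j$. Hence
\begin{align*}
\E_x|U_{i+1}|^2=j+\E_x|P_iU_i|^2+\E_x|P_i^\perp U_i+b_i|^2 .
\end{align*}
Divide by $i+1$, and apply to the last two terms the inequalities
\begin{align*}
\frac1{i+1}\le\frac1i-\frac1{(i+1)^2},\qquad\frac{|v+b|^2}{i+1}\le\frac{|v|^2}i+|b|^2 .
\end{align*}
After rearranging, we find
\begin{align*}
\E_x|\xi_i-x|^2\le\frac j{i+1}+2\,\E_x|b_i|^2+\frac{\E_x|U_i|^2}i-\frac{\E_x|U_{i+1}|^2}{i+1}.
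\end{align*}
The last two terms telescope. So the left side of \eqref{e:risk} is at most
\begin{align*}
j\log m+5|x|^2+2\sum_{i=1}^{m-1}\E_x|b_i|^2 .
\end{align*}

It remains to bound this sum. By the choice of $z_i$ we have $|x-z_i|\le2|x-\overline Y_i|+i^{-1/2}$, so that $i^{-1/2}+|x-z_i|\le i^{-1/2}(2+2|G_i|)$. Since $|b_i|=\dist(x,L_i)$, \eqref{e:flat} gives
\begin{align*}
|b_i|^2\le i^{p/2-1}\int t^p\,\chi_{\{i\le(2+2|G_i|)^2/t^2\}}\,d\sigma_x(t).
\end{align*}
The expectation of the right side is unchanged if $G_i$ is replaced by $G_1$. Using $\sum_{1\le i\le N}i^{p/2-1}\le N^{p/2}$ with $N=(2+2|G_1|)^2/t^2$, we conclude that
\begin{align*}
\sum_{i=1}^{m-1}\E_x|b_i|^2\le K\,\E_x(2+2|G_1|)^p=CK .
\end{align*}
This proves \eqref{e:risk}.
\end{proof}

\begin{lemma}[Density lower bound]\label{l:density}
Let $\mu$ be a Borel probability measure on $S$. There is a set of positive $\mu$-measure of points $x\in S$ such that
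\begin{align}\label{e:density}
\int e^{-|y-x|^2/(4r^2)}\,d\mu(y)\ge e^{-C(1+K)}\,r^j\qquad\text{for all }\rho<r\le1 .
\end{align}
\end{lemma}

\begin{proof}
Let $g$ be the standard Gaussian density on $\R^n$, and consider the following functions of $Y_1,\dots,Y_m$:
\begin{align*}
f^x_m=\prod_{i=1}^mg(Y_i-x),\qquad f_m=\int f_m^y\,d\mu(y),\qquad q_m=\prod_{i=1}^mg(Y_i-\xi_{i-1}).
\end{align*}
Under $\mathbb P=\int\mathbb P_x\,d\mu(x)$, the density of $(Y_1,\dots,Y_m)$ is $f_m$. Integrating $q_{m+1}$ in its last variable gives $q_m$. Hence $q_m/f_m$ is a positive $\mathbb P$-martingale with $q_0/f_0=1$. By \eqref{e:doob}, the non-negative variable
\begin{align*}
H=\sup_{m\ge0}\log(q_m/f_m)
\end{align*}
satisfies $\mathbb P(H>t)\le e^{-t}$. Thus $\int\E_xH\,d\mu(x)\le1$, and so $\E_xH\le1$ for a set of $x\in S$ of positive $\mu$-measure. Fix such an $x$.

Given $\rho<r\le1$, let $m=\lceil r^{-2}\rceil$. Then $(m-1)\rho^2<1$. For every $y\in\R^n$,
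\begin{align*}
\log\frac{f^y_m}{f^x_m}=\sqrt m\,G_m\cdot(y-x)-\frac m2|y-x|^2\le|G_m|^2-\frac m4|y-x|^2 .
\end{align*}
Exponentiate and integrate in $y$. Since $q_m\le e^Hf_m$, we obtain
\begin{align}\label{e:likelihood}
\log\frac{q_m}{f_m^x}\le H+|G_m|^2+\log\int e^{-m|y-x|^2/4}\,d\mu(y).
\end{align}
On the other hand, $Z_i$ is independent of $\xi_{i-1}$ under $\mathbb P_x$, so Lemma \ref{l:estimator} gives
\begin{align*}
\E_x\log\frac{q_m}{f^x_m}&=\frac12\sum_{i=1}^m\E_x\big(|Z_i|^2-|Z_i+x-\xi_{i-1}|^2\big)\\
&=-\frac12\sum_{i=0}^{m-1}\E_x|\xi_i-x|^2\ \ge\ -\frac j2\log m-C(1+K).
\end{align*}
Taking $\E_x$ in \eqref{e:likelihood} shows that $\int e^{-m|y-x|^2/4}\,d\mu(y)\ge e^{-C(1+K)}m^{-j/2}$. As $r^{-2}\le m\le2r^{-2}$, this implies \eqref{e:density}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

We first prove the two parts of Theorem \ref{t:flat}, each by one application of Lemma \ref{l:density}. We then check that the strata are flat.

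\subsection{Packing}

\begin{proof}[Proof of Theorem \ref{t:flat}(1)]
Let $x_1,\dots,x_N$ be a maximal subset of $S$ with mutual distances at least $r$. The balls $B_r(x_i)$ cover $S$. Apply Lemma \ref{l:density} to the uniform probability measure on these points. For some $x$,
\begin{align*}
e^{-C(1+K)}r^j\le\frac1N\sum_{i=1}^Ne^{-|x_i-x|^2/(4r^2)}\le\frac{C(n)}N ,
\end{align*}
where the second inequality holds because the points are $r$-separated.
\end{proof}

\subsection{Rectifiability}

\begin{proof}[Proof of Theorem \ref{t:flat}(2)]
By part (1), $\cH^j(S)<\infty$. If $j=0$ then $S$ is finite, so let $j\ge1$. It suffices to show that every Borel set $E\subset S$ with $\cH^j(E)>0$ meets a Lipschitz graph in positive measure. Indeed, the complement in $S$ of a rectifiable Borel subset of maximal measure must then be null. Let $R\ge4$ be a constant to be chosen, and put $\delta=3^{-p}R^{-2}$. Below, $c$ and $C$ depend only on $n$ and $p$, and in particular not on $R$.

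\emph{Step 1: Localization.} For each $x$ we have $\sigma_x((0,s])\to0$ as $s\to0$. By this and \eqref{e:upper density}, we may replace $E$ by a Borel subset of positive measure and find $s_0\in(0,1]$ such that
\begin{align*}
\sigma_x((0,3s_0])\le\delta,\qquad\cH^j(E\cap B_r(x))\le2\omega_jr^j\qquad\text{for }x\in E,\ r\le2s_0 .
\end{align*}
By \eqref{e:upper density} for the new set, there are $x_0\in E$ and $s\le s_0$ with $\cH^j(E\cap B_s(x_0))\ge2^{-j-1}\omega_js^j$. Replace $E$ by $s^{-1}(E\cap B_s(x_0)-x_0)$, and rescale the planes and the measures accordingly. For subsets of $B_1$, only $t\le3$ enters \eqref{e:flat}. So now $0\in E\subset B_1$, the set $E$ is $(j,\delta,0)$-flat, and the probability measure $\nu=\cH^j|_E/\cH^j(E)$ satisfies
\begin{align}\label{e:frostman}
\nu(B_r(y))\le Cr^j\qquad\text{for all }y\in\R^n,\ r>0 .
\end{align}
For $x\in E$ and $0<r\le1$, let $P_{x,r}$ be the orthogonal projection onto the subspace parallel to $L(x,r)$. By \eqref{e:flat}, every point of $E\cap\overline{B_{2r}(x)}$ is within $(3^p\delta)^{1/2}r=r/R$ of $L(x,r)$. Hence
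\begin{align}\label{e:thin}
|P_{x,r}^\perp(y-x)|\le2r/R\qquad\text{for }y\in E\cap\overline{B_{2r}(x)} .
\end{align}

\emph{Step 2: Stretching.} Let $\Pi=P_{0,1}^\perp$ and $\Psi=P_{0,1}+R\,\Pi$. Then $\Psi E\subset B_3$ by \eqref{e:thin}, and $\Psi E$ is $(j,1,0)$-flat by Remark \ref{r:stretch}. Let $\mu$ be the image of $\nu$ under $\Psi$. It also satisfies \eqref{e:frostman}, because $\Psi^{-1}$ is $1$-Lipschitz.

Lemma \ref{l:density} gives a set $E'\subset E$ with $\nu(E')>0$ such that \eqref{e:density} holds at $\Psi x$, with $K=1$, for all $x\in E'$. Use it at the radius $r/\lambda$, where $r\le1\le\lambda$, and bound the integral outside $B_r(\Psi x)$ by \eqref{e:frostman}. This gives
\begin{align*}
c\,(r/\lambda)^j\le\mu(B_r(\Psi x))+Ce^{-\lambda^2/8}(r/\lambda)^j .
\end{align*}
Fixing $\lambda=\lambda(n,p)$ large, we obtain
\begin{align}\label{e:lower}
\nu\big(\{y:|\Psi(y-x)|<r\}\big)=\mu(B_r(\Psi x))\ge cr^j\qquad\text{for }x\in E',\ 0<r\le1 .
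\end{align}

\emph{Step 3: There are no steep chords.} Suppose that $x,x'\in E'$ satisfy $|\Pi(x'-x)|>\frac12|x'-x|$. Put
\begin{align*}
r=\tfrac12|x'-x|,\qquad P=P_{x,r},\qquad w=\frac{\Pi(x'-x)}{|\Pi(x'-x)|}.
\end{align*}
By \eqref{e:thin}, $r<w\cdot(x'-x)\le2r|Pw|+2r/R$. Hence $|Pw|\ge1/4$.

Let $y\in E$, and suppose that $v=y-x$ satisfies $|\Psi v|<r$. Then $|v|<r$ and $|w\cdot v|\le|\Pi v|<r/R$. Also $|P^\perp v|\le2r/R$ by \eqref{e:thin}, and therefore $|Pw\cdot v|\le3r/R$. It follows that $v$ lies within $14r/R$ of the $(j-1)$-dimensional subspace $P(\R^n)\cap(Pw)^\perp$. The set of all such $y$ is thus covered by $CR^{j-1}$ balls of radius $r/R$, and \eqref{e:frostman} gives
\begin{align*}
\nu\big(\{y:|\Psi(y-x)|<r\}\big)\le CR^{j-1}(r/R)^j=Cr^j/R .
\end{align*}
For $R=R(n,p)$ large, this contradicts \eqref{e:lower}. So $|\Pi(x'-x)|\le\frac12|x'-x|$ for all $x,x'\in E'$. That is, $E'$ lies on a Lipschitz graph over $P_{0,1}(\R^n)$.
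\end{proof}

\subsection{Application to the strata}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $\eta\in(0,1]$, $\epsilon>0$ and $\rho\ge0$. Let $p,r_0,\tau,C_1,C_2$ be as in Sections \ref{s:growth} and \ref{s:weiss}, and put $r_1=r_0/3$. Cover $B_2$ by at most $C(n)r_1^{-n}$ balls of radius $r_1$. For one such ball $B_{r_1}(x_0)$, let
\begin{align*}
S=\cS^j_{\epsilon,\rho}\cap F_\eta\cap B_{r_1}(x_0).
\end{align*}
For $x\in S$, let $\sigma_x$ be the image under $y\mapsto|y-x|$ of the measure
\begin{align*}
C_2\,\frac{|D_xu(y)|^2}{|y-x|^p}\,\chi_{B_{r_0}(x)}(y)\,dy .
\end{align*}
Its mass is at most $K=C_1C_2$ by Lemma \ref{l:weiss}, and $x\mapsto\sigma_x((0,s])$ is lower semicontinuous by Fatou's lemma. If $x,z\in S$ and $\rho/\tau<r\le r_1$, then $B_r(z)\subset B_{r+|x-z|}(x)\subset B_{r_0}(x)$, so \eqref{e:planes} implies \eqref{e:flat}. That inequality is invariant under dilation. Therefore $r_1^{-1}(S-x_0)\subset B_1$ is $(j,K,\rho/(\tau r_1))$-flat.

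Take $\eta=1$. If $0<\rho\le r\le\tau r_1/2$, we apply Theorem \ref{t:flat}(1) to each rescaled piece, with radius $2r/(\tau r_1)$. It shows that $\cS^j_{\epsilon,\rho}\cap B_1$ is covered by $Cr^{-j}$ balls of radius $2r/\tau$, with $C=C(n,\epsilon,\gamma,\alpha,M,\epsilon_0)$. This gives \eqref{e:main}. If $\tau r_1/2<r\le1$, then \eqref{e:main} holds because its left side is at most $|B_2|$.

Finally, take $\rho=0$. By Theorem \ref{t:flat}(2), $\cS^j_\epsilon\cap F_\eta$ is countably $j$-rectifiable for every $\eta$ and $\epsilon$. These sets increase as $\eta$ and $\epsilon$ decrease, so $\cS^j_\epsilon$ and $\cS^j$ are countable unions of them.
\end{proof}

\end{document}
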